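\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\num}{\mathrm{N}}
\newcommand{\cat}{\mathrm{C}}

\title{Wasserstein Logistic Regression with Weighted Mixed Features:\\ Complexity and Exact Conic Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein logistic regression with mixed features is known to be solvable in polynomial time when all categorical changes cost the same. For feature-dependent costs, the existing algorithms and formulations are pseudo-polynomial. We allow an arbitrary cost matrix for each categorical feature, with the total cost raised to a power $1/p$, as well as box supports for the numerical features under a weighted $1$-norm. We show that the problem is solvable in polynomial time for every rational $p\ge 1$ and NP-hard for every rational $p<1$. For $p\ge1$ we also give an exact conic formulation of polynomial size, which rests on the operator relative entropy cone. The ordinary exponential cone cannot serve this purpose: with $m$ weighted binary features, an exact representation of the worst-case loss can require $2^m$ exponential cones, however many linear, second-order cone and semidefinite constraints it uses. This bound is tight up to a factor of four.
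\end{abstract}

\section{Introduction}

Let $\xi^i=(x^i,z^i,y^i)$, $i\in[N]$, be samples with numerical features $x^i$, one-hot encoded categorical features $z^i$ and labels $y^i\in\{-1,+1\}$. Logistic regression scores a coefficient vector $\beta=(\beta_0,\beta_\num,\beta_\cat)$ by the log-loss
\[
 l_\beta(x,z,y)=L\big(-y\,[\beta_0+\beta_\num^\top x+\beta_\cat^\top z]\big),\qquad L(t):=\log(1+e^t).
\]
Its distributionally robust (DR) version, introduced in \cite{SMK15}, is
\begin{equation}\label{eq:dr}
 \mathop{\text{minimize}}_{\beta}\quad \cR(\beta):=\sup_{\mathbb{Q}\in\mathfrak{B}_\epsilon(\widehat{\mathbb{P}}_N)}\E_{\mathbb{Q}}[l_\beta(x,z,y)],
\end{equation}
where $\mathfrak{B}_\epsilon(\widehat{\mathbb{P}}_N)$ consists of the distributions to which the empirical distribution can be transported at an expected cost of at most $\epsilon>0$.

Selvi, Belbasi, Haugh and Wiesemann \cite{SBHW22} write \eqref{eq:dr} as an exponential conic program of exponential size. Their main result is that the ellipsoid method nevertheless solves it in polynomial time, provided that the categorical cost is a power of the \emph{number} of changed features and the numerical features are unrestricted. They also point out that no tractable reformulation seems to be known for the log-loss under support constraints. Belbasi, Selvi and Wiesemann \cite{BSW23} extend the complexity result to other convex losses with the same type of cost, and they obtain polynomial-size formulations for piecewise affine losses. Sun, Justin, G\'omez and Vayanos \cite{SJGV25} give each feature its own weight. Their dynamic program and their graph-based formulation have a state for every attainable distance, so both are pseudo-polynomial and can grow exponentially in the number of features. This leaves two questions: is the weighted problem solvable in polynomial time, and does it have an exact formulation of polynomial size? We answer both.
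\begin{enumerate}
\item[\emph{(i)}] Regarding \emph{complexity}, we determine the exponents for which \eqref{eq:dr} is tractable under arbitrary cost matrices and box supports. It is solvable in polynomial time if $p\ge1$ and NP-hard if $p<1$ (Theorem~\ref{thm:complexity}).
\item[\emph{(ii)}] Regarding \emph{formulations}, we represent $\cR$ exactly by a conic program of polynomial size throughout the tractable range (Theorem~\ref{thm:compact}). The bound on the number of variables and constraints does not depend on the costs.
\item[\emph{(iii)}] Regarding \emph{lower bounds}, we prove that no such program exists over the cones used in \cite{SBHW22,SJGV25}, even if semidefinite constraints of unlimited size are added (Theorem~\ref{thm:lower}).
\end{enumerate}

Bounded supports in Wasserstein logistic regression have been treated by cutting-surface methods \cite{LM19}. For a related portfolio problem with box support, \cite{HG26} gives an exact formulation of exponential size and a polynomial-size one built from supporting hyperplanes. Our separation routine combines the greedy solution of the multiple-choice knapsack relaxation \cite{SZ79} with the standard approach to low-rank convex maximization \cite{OR04}. Our formulation draws on classical facts about submodular functions \cite{E70,F82,L83} and on the product inequalities of \cite{SA90}. Sums of squares and operator convexity were combined in \cite{B22} to obtain relaxations of entropic quantities, and we show that a construction of this kind is exact for our problem. Our lower bound starts from the factorization method of \cite{Y91,GPT13}, which was applied to products of small cones in \cite{FP13,S20}.

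Section~\ref{sec:model} sets up the model and settles its complexity, and Section~\ref{sec:conic} studies conic representations. The appendix contains all proofs.

\textbf{Notation.} We write $\B=\{0,1\}$ and $[N]=\{1,\dots,N\}$, and we identify sets with their indicator vectors. The symmetric and the positive semidefinite matrices of order $D$ form $\mathbb{S}^D$ and $\mathbb{S}^D_+$. The exponential cone is $\cK_{\exp}=\mathrm{cl}\{(a,b,c):a\ge be^{c/b},\ b>0\}$. All input data are rational and encoded in binary.

\section{DR Logistic Regression with Weighted Mixed Features}\label{sec:model}

\subsection{An Exponential-Size Formulation}

There are $n$ numerical features with support $\X=\X_1\times\dots\times\X_n$, where each $\X_j$ is a closed, possibly unbounded interval of positive length. There are $m$ categorical features, and the $j$th of them takes its $k_j$ values in $\C(k_j)=\{z\in\B^{k_j-1}:\sum_r z_r\le1\}$. We set $k=\sum_j(k_j-1)$ and $M=k+2n$.

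\begin{defi}[Ground Cost]\label{def:cost}
The cost of transport between $\xi=(x,z,y)$ and $\xi'=(x',z',y')$ is
\[
 d(\xi,\xi')=\|x-x'\|+\Big(\sum_{j\in[m]}c_j(z_j,z_j')\Big)^{1/p}+\kappa\cdot\mathbf{1}[y\ne y'].
\]
Here $p,\kappa>0$, and each $c_j$ is zero on the diagonal and positive elsewhere. The norm is $\|x\|=\|(\gamma_jx_j)_j\|_q$ with weights $\gamma_j>0$ and a fixed rational or infinite $q\ge1$. We require $\X=\R^n$ unless $q=1$.
\end{defi}

The model of \cite{SBHW22} has $\X=\R^n$ and $c_j(z_j,z_j')=\mathbf{1}[z_j\ne z_j']$. The model of \cite{SJGV25} multiplies these indicators by weights and takes $p=q=1$. General matrices $c_j$ can also express ordinal scales or similarities between categories.

Fix a sample $i$ and a label $y$. A \emph{move} of a categorical feature replaces $z^i_j$ with some $z_j\in\C(k_j)$. It has \emph{cost} $c_j(z_j,z_j^i)$ and \emph{gain} $-y\,\beta_{\cat,j}^\top(z_j-z_j^i)$. A move of a numerical feature replaces $x^i_j$ with a value $x_j$ that is either $x_j^i$ or a finite endpoint of $\X_j$. It has cost $\gamma_j|x_j-x^i_j|$ and gain $-y\,\beta_{\num,j}(x_j-x_j^i)$. A \emph{scenario} $\omega$ selects one move per feature. We denote its total gain by $g(\omega)$ and its total numerical and categorical costs by $c_\num(\omega)$ and $c_\cat(\omega)$. Finally, $\beta_\num^\infty$ is obtained from $\beta_\num$ by setting to zero the components with bounded $\X_j$.

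\begin{lem}[Finite Formulation]\label{lem:finite}
The value $\cR(\beta)$ is the minimum of $\lambda\epsilon+\frac1N\sum_is_i$ over all $\lambda\ge\|\beta_\num^\infty\|_*$ and $s\in\R^N$ that satisfy, for every $i\in[N]$ and $y\in\{-1,+1\}$,
\begin{equation}\label{eq:group}
 L\big(a+g(\omega)\big)\le\sigma+\lambda\big[c_\num(\omega)+c_\cat(\omega)^{1/p}\big]\qquad\text{for all scenarios }\omega,
\end{equation}
where $a=-y[\beta_0+\beta_\num^\top x^i+\beta_\cat^\top z^i]$ and $\sigma=s_i+\lambda\kappa\cdot\mathbf{1}[y\ne y^i]$.
\end{lem}

This is a routine extension of the formulations in \cite{SMK15,SBHW22,SJGV25}. The rest of the paper concerns the $2N$ constraint groups \eqref{eq:group}, each of which has exponentially many members.

\subsection{Complexity Analysis}

To solve \eqref{eq:dr} \emph{to accuracy $\delta$} means to compute its optimal value up to an error $\delta$, together with a $\delta$-suboptimal $\beta$. Polynomial time refers to the input length and $\log(1/\delta)$.

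\begin{thm}[Complexity Dichotomy]\label{thm:complexity}
Fix a rational $p>0$.
\begin{enumerate}
\item[\emph{(i)}] If $p\ge1$, then problem \eqref{eq:dr} can be solved to accuracy $\delta$ in polynomial time.
\item[\emph{(ii)}] If $p<1$, then this task is NP-hard, even if $N=2$, $n=0$ and all features are binary with symmetric costs.
\end{enumerate}
\end{thm}

No bound on $\beta$ is assumed. For unit costs, the result of \cite{SBHW22} holds for all $p>0$, so the threshold at $p=1$ is caused by the weights. It is also the point below which $(\sum_jc_j)^{1/p}$ can violate the triangle inequality although every $c_j$ is a metric.

Part \emph{(i)} rests on Algorithm~\ref{alg:sep}. For $p\ge1$, the violation of \eqref{eq:group} is a convex function of $(g,c_\num,c_\cat)$. It therefore suffices to inspect extreme trade-offs between gain and cost, and these can be found by sorting.

\begin{algorithm}[ht]
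\caption{A Most Violated Constraint in the Group \eqref{eq:group}.}\label{alg:sep}
\begin{algorithmic}
\State For each feature $j$, compute the least concave non-decreasing function $\hat g_j$ on $[0,\infty)$ that lies above the (cost, gain) pairs of its moves. Call its pieces of positive slope \emph{steps}. Each step leads from one move to another.
\State Sort the steps of the numerical features by decreasing slope. List the selections of moves obtained by executing the first $0,1,2,\dots$ steps.
\State Build the same list for the categorical features.
\State Return a most violated scenario among those that combine one entry of each list.
\end{algorithmic}
\end{algorithm}

\begin{lem}[Separation]\label{lem:sep}
For $p\ge1$ and $\lambda\ge0$, Algorithm~\ref{alg:sep} finds a most violated constraint of \eqref{eq:group} with $\mathcal{O}(M\log M+nk)$ arithmetic operations and function evaluations. If $p=1$ or $\X=\R^n$, then $\mathcal{O}(M\log M)$ suffice.
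\end{lem}

\section{Conic Representations}\label{sec:conic}

\subsection{An Exact Formulation of Polynomial Size}

Our formulation uses the following matrix version of the exponential cone:
\[
 \cK^D_{\exp}:=\big\{(A,B,C)\in(\mathbb{S}^D)^3:\ (v^\top Av,\,v^\top Bv,\,v^\top Cv)\in\cK_{\exp}\ \ \forall v\in\R^D\big\}.
\]
Up to a change of coordinates, it is dual to the \emph{operator relative entropy cone}
\[
 \cK^D_{\mathrm{re}}:=\mathrm{cl}\big\{(T,X,Y):\ X,Y\succ0,\ T\succeq X^{1/2}\log(X^{1/2}Y^{-1}X^{1/2})X^{1/2}\big\}.
\]

\begin{lem}[Duality of the Cones]\label{lem:cone}
We have $(A,B,C)\in\cK^D_{\exp}$ if and only if $(B,-B-C,A)\in(\cK^D_{\mathrm{re}})^*$.
\end{lem}

The cone $\cK^D_{\mathrm{re}}$ is convex and has an explicit self-concordant barrier with parameter $3D$ \cite[Theorem~1.1]{FS23}. It is supported by the primal-dual interior point solver QICS \cite{HSF24}, to which a program over $\cK^D_{\exp}$ can be passed in dual form.

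Consider one group \eqref{eq:group}, and let $0=t_{j0}<t_{j1}<\cdots$ be the distinct costs of the moves of feature $j$. For each $r\ge1$ we create an \emph{item} $(j,r)$ of weight $w_{jr}=t_{jr}-t_{j,r-1}$, which gives $D\le M$ items in total. For $\zeta\in\R^D$, let $W_\num(\zeta)$ and $W_\cat(\zeta)$ be the sums of $w_{jr}\zeta_{jr}$ over the numerical and the categorical items, respectively.

We identify a polynomial of degree at most two in $\zeta$ with the matrix $F\in\mathbb{S}^{D+1}$ for which it equals $(1,\zeta)^\top F(1,\zeta)$. Then $(U,1,-F)\in\cK^{D+1}_{\exp}$ says that $U(\zeta)\ge e^{-F(\zeta)}$ for all $\zeta\in\R^D$. Let $\cN$ be the polyhedral cone generated by the polynomials
\[
 1,\qquad \zeta_\nu,\qquad 1-\zeta_\nu,\qquad \zeta_\nu(1-\zeta_{\nu'})\qquad(\nu,\nu'\in[D]).
\]
Every member of $\cN$ is non-negative on $\B^D$.

\begin{thm}[Polynomial-Size Conic Representation]\label{thm:compact}
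Fix a rational $p\ge1$, and let $\lambda\ge0$. The group \eqref{eq:group} holds if and only if there are $b\in\R^D_+$, quadratic polynomials $F,G,U,V$ and an affine function $h$ of the categorical items such that, with $\ell(\zeta)=a+b^\top\zeta$ and $u=\sigma+\lambda W_\num+h$,
\begin{subequations}
\begin{align}
 & b_{j1}+\dots+b_{jr}\ \ge\ \text{the gain of each move of feature $j$ with cost $t_{jr}$}\qquad\forall(j,r),\label{eq:a}\\
 & u-F\in\cN,\qquad u-\ell-G\in\cN,\qquad 1-U-V\in\cN,\label{eq:b}\\
 & (U,1,-F)\in\cK^{D+1}_{\exp},\qquad (V,1,-G)\in\cK^{D+1}_{\exp},\label{eq:c}\\
 & h\le\lambda W_\cat^{1/p}\quad\text{on }\B^D.\label{eq:d}
\end{align}
\end{subequations}
If $p=1$, one may fix $h=\lambda W_\cat$ and drop \eqref{eq:d}. If $p>1$, then \eqref{eq:d} has an exact semidefinite representation of size $\mathcal{O}(M^3\log M)$.

Consequently, the epigraph of $\cR$ has an exact conic representation that can be constructed in polynomial time. It consists of the constraint $\lambda\ge\|\beta_\num^\infty\|_*$, of $4N$ matrix exponential cones of order at most $M+1$, and of a linear system of size $\mathcal{O}(NM^2)$ if $p=1$ or a semidefinite system of size $\mathcal{O}(NM^3\log M)$ if $p>1$.
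\end{thm}

Here, size counts scalar variables and constraints. The formulation of \cite{SBHW22} introduces two auxiliary scalars for every scenario. Theorem~\ref{thm:compact} shows that these scalars, and the exponents that they bound, can be replaced with quadratic decision rules without any loss. For $m=0$, it provides an exact polynomial-size formulation of Wasserstein logistic regression with box support under a weighted $1$-norm.

\begin{rem}[Fixed Labels]
The setting of \cite{SJGV25} has $\X=\R^n$ and $\kappa=\infty$, which removes the groups with $y\neq y^i$. Lemma~\ref{lem:sep} and Theorem~\ref{thm:compact} treat each group separately and thus still apply. So does Theorem~\ref{thm:complexity}\,(i) if both labels occur in the data: in its proof, one bounds $\beta$ with one sample of each label.
\end{rem}

\subsection{A Lower Bound for Exponential Conic Programs}

One would prefer a formulation that needs only the standard cones. We say that a set $\cS$ has a \emph{representation with $R$ exponential cones} if
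\[
 \cS=\{v:\ \exists v'\text{ such that }\mathcal{A}(v,v')\in\mathbb{S}^D_+\times(\cK_{\exp})^R\}
\]
for some affine map $\mathcal{A}$ with real coefficients and some $D$. Since $D$ is unrestricted, any finite number of linear, second-order cone and semidefinite constraints is free of charge.

\begin{thm}[Absence of a Small Exponential Conic Representation]\label{thm:lower}
For every $m\ge1$ there is an instance of \eqref{eq:dr} with $p=1$, one sample, one numerical feature and $m$ binary features, whose costs are symmetric integers of $\mathcal{O}(m^2)$ bits, such that every representation of the epigraph of $\cR$ has at least $2^m$ exponential cones. The same holds for an instance with $m+1$ numerical features, box support, the unweighted $1$-norm and no categorical features.
\end{thm}

On these instances, the monolithic formulation of \cite{SBHW22} uses $4\cdot2^m$ exponential cones, so it is optimal in this respect up to a factor of four. With unit costs, in contrast, the construction of \cite{SJGV25} needs only $\mathcal{O}(m)$ exponential cones per sample. Theorem~\ref{thm:lower} concerns exact representations and does not rule out small approximate ones; see \cite{FSP19} for semidefinite approximations of $\cK^D_{\mathrm{re}}$.

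\section{Conclusions}

Wasserstein logistic regression with general categorical costs is tractable precisely for $p\ge1$, unless $\mathrm{P}=\mathrm{NP}$. In this range it has an exact conic formulation of polynomial size. Already for $p=1$, no such formulation can be assembled from exponential and semidefinite cones. We have not treated bounded supports under other norms or supports other than boxes. We have also not run numerical experiments, and a cutting plane method based on Algorithm~\ref{alg:sep} may well be faster in practice than the conic formulation.

\section*{Appendix A: Proofs for Section~\ref{sec:model}}

\textbf{Proof of Lemma~\ref{lem:finite}:}
The loss and the cost are continuous, and the cost vanishes exactly on the diagonal. Strong duality for optimal transport balls \cite[Theorem~1]{BM19} therefore gives
\[
 \cR(\beta)=\min_{\lambda\ge0}\ \lambda\epsilon+\frac1N\sum_{i}\sup_{\xi}\big\{l_\beta(\xi)-\lambda d(\xi,\xi^i)\big\}.
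\]
If $\lambda<\|\beta_\num^\infty\|_*$, then for one of the two labels the loss has a larger asymptotic slope than $\lambda d$ along some recession direction of $\X$, and the suprema are infinite. Now let $\lambda\ge\|\beta_\num^\infty\|_*$, and recall that $L$ is $1$-Lipschitz. If $\X=\R^n$, then $x=x^i$ is optimal for every $(z,y)$. If $q=1$, the maximand is convex in $x_j$ on each side of $x^i_j$, and on an unbounded side it never exceeds its value at $x_j^i$. In both cases the supremum is attained at a scenario. \qed

\medskip\noindent
\textbf{Proof of Lemma~\ref{lem:sep}:}
Consider one of the two feature types and a budget $t\geq 0$. Since the $\hat g_j$ are concave, $\sum_j\hat g_j(t_j)$ is maximized subject to $\sum_jt_j\le t$ by executing steps in order of decreasing slope, the last one fractionally. Hence, for every selection of moves, some convex combination of list entries has no smaller gain and no larger cost. Doing this for both types, we find for every scenario a convex combination of inspected scenarios with no smaller $g$ and no larger $c_\num$ and $c_\cat$. The function $L(a+g)-\lambda[c_\num+c_\cat^{1/p}]$ is convex, non-decreasing in $g$ and non-increasing in the costs. Its maximum is thus attained at an inspected scenario.

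Computing the $\hat g_j$ and sorting takes $\mathcal{O}(M\log M)$ operations. The lists have at most $2n+1$ and $k+1$ entries, whose gains and costs are running sums. If $\X=\R^n$, the first list has one entry. If $p=1$, the same argument applies with a single list for all features. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:complexity}:}
For statement \emph{(i)}, write $\mathrm{poly}$ for suitable polynomials in the input length. Let $\Phi(\beta,\lambda)$ be the objective in Lemma~\ref{lem:finite} when each $s_i$ takes its smallest feasible value. The function $\Phi$ is convex and $2^{\mathrm{poly}}$-Lipschitz, and $\Phi(0,\lambda)=\log2+\lambda\epsilon$ for $\lambda\geq0$. Problem \eqref{eq:dr} thus amounts to minimizing $t$ over
\[
 \mathcal{G}=\{(\beta,\lambda,t):\ \lambda\ge\|\beta_\num^\infty\|_*,\ \Phi(\beta,\lambda)\le t\le1\},
\]
and this set contains a ball of radius $2^{-\mathrm{poly}}$.

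We claim that $\mathcal{G}$ lies in a ball of radius $2^{\mathrm{poly}}$. Since all $s_i$ are positive, its points satisfy $\lambda\le1/\epsilon$ and $s_1\le N$. The first inequality bounds $\beta_\num^\infty$. As $L(t)\ge t$, the two groups \eqref{eq:group} with $i=1$ give $|\beta_0+\beta_\num^\top x+\beta_\cat^\top z|\le2^{\mathrm{poly}}$ at every point $(x,z)$ that a scenario reaches. Comparing $(x^1,z^1)$ with the points reached by a single move bounds $\beta_\cat$ and the remaining components of $\beta_\num$. This in turn bounds $\beta_0$.

A weak separation oracle for $\mathcal{G}$ first checks $\lambda\ge0$, $t\le1$ and the norm constraint. It then runs Algorithm~\ref{alg:sep} on all $2N$ groups. The lists are computed exactly in rational arithmetic. Evaluating $L$, $L'$ and the roots to polynomially many bits yields $\Phi$ and an approximate subgradient to any required precision. By \cite[Corollary~4.2.7]{GLS88}, weak linear optimization over a convex body with a known circumscribed ball reduces in polynomial time to weak separation. We thus obtain a point that is arbitrarily close to $\mathcal{G}$ and, because of the inscribed ball, nearly optimal. Finally, $\cR$ is $2^{\mathrm{poly}}$-Lipschitz, since a change $\Delta$ in $\beta_\num$ can be compensated by adding $\|\Delta\|_*$ to $\lambda$. A tolerance of $\delta\,2^{-\mathrm{poly}}$ therefore suffices.

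For statement \emph{(ii)}, we reduce from the NP-complete problem \textsc{Partition} \cite{GJ79}: given positive integers $a_1,\dots,a_m$ with sum $A$, is there a subset with sum $A/2$? Let $r=1/p>1$. There is a rational $\mu>0$, depending only on $p$, such that
\begin{equation}\label{eq:strict}
 v^r\ge1+r(v-1)+\mu(v-1)^2\qquad\forall v\in[0,2],
\end{equation}
because $[v^r-1-r(v-1)]/(v-1)^2$ extends to a positive continuous function on $[0,2]$. Let changing feature $j$ cost $c_j=2a_j/A$, set $\epsilon=1$ and $\kappa=\lceil2^r\rceil$, and take the two samples $(z,y)=(\mathbf{0},-1)$ and $(\mathbf{1},+1)$.

Suppose that a partition $z$ exists, so that $c^\top z=1$. Both samples can be moved to $z$ at cost $1$. Since $L(t)+L(-t)\ge2\log2$, we get $\cR(\beta)\ge\log2$ for all $\beta$.

Suppose that no partition exists. Then $\chi(z,y):=-y(c^\top z-1)$ satisfies $1/A\le|\chi|\le1$ everywhere. We claim that for both samples and all $\xi$,
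\[
 d(\xi,\xi^i)\ge1+r\chi(\xi)+\mu/A^2 .
\]
If $y=y^i$, then $d(\xi,\xi^i)=(1+\chi(\xi))^r$, and \eqref{eq:strict} applies. Otherwise $d(\xi,\xi^i)\ge2^r\ge1+r+\mu$. Taking expectations shows that $\E_{\mathbb{Q}}[\chi]\le-\eta$ throughout the ambiguity set, where $\eta=\mu/(rA^2)$. The choice $(\beta_0,\beta_\cat)=2\eta(-1,c)$ has the loss $L(2\eta\chi)$. Since $L(t)\le\log2+t/2+t^2/8$, it satisfies $\cR(\beta)\le\log2-\eta^2/2$. The accuracy $\delta=\eta^2/8$, which has polynomially many bits, distinguishes the two cases. \qed

\section*{Appendix B: Proofs of Lemma~\ref{lem:cone} and Theorem~\ref{thm:compact}}

\textbf{Proof of Lemma~\ref{lem:cone}:}
For $X,Y\succ0$, take a spectral decomposition $X^{1/2}Y^{-1}X^{1/2}=\sum_j\theta_jo_jo_j^\top$ and set $v_j=\theta_j^{-1/2}X^{1/2}o_j$. Then
\[
 \big(X^{1/2}\log(X^{1/2}Y^{-1}X^{1/2})X^{1/2},\,X,\,Y\big)=\sum_j\big(\theta_j\log\theta_j\cdot v_jv_j^\top,\ \theta_jv_jv_j^\top,\ v_jv_j^\top\big).
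\]
Every basis $(v_j)$ and all $\theta_j>0$ arise in this way. Since the basis vectors can be scaled individually, $(B,Z,A)$ lies in $(\cK^D_{\mathrm{re}})^*$ if and only if $B\succeq0$ and $\theta\log\theta\cdot B+\theta Z+A\succeq0$ for all $\theta>0$. On the other hand, $(a,b,c)\in\cK_{\exp}$ if and only if $b\ge0$ and $a-\theta c+b(\theta\log\theta-\theta)\ge0$ for all $\theta>0$. The claim follows with $Z=-B-C$. \qed

\medskip
The proof of Theorem~\ref{thm:compact} needs two auxiliary results. An ordering $\pi$ of $[D]$ has prefixes $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_D$. For $f:\B^D\to\R$, let $I_\pi f$ be the unique affine function that agrees with $f$ on these prefixes. The operator $I_\pi$ is linear and fixes affine functions. We call $f$ \emph{monotone along} $\pi$ if the sequence $f(Z_0),\dots,f(Z_D)$ is non-decreasing or non-increasing. Numbering the coordinates according to $\pi$ and writing $\Delta_j=f(Z_j)-f(Z_{j-1})$, direct expansion gives
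\begin{align}
 I_\pi f&=f(Z_0)+\sum_j\Delta_j\zeta_j=f(Z_D)-\sum_j\Delta_j(1-\zeta_j),\label{eq:I1}\\
 I_\pi(f^2)-(I_\pi f)^2&=\sum_j\Delta_j^2\,\zeta_j(1-\zeta_j)+2\sum_{i<j}\Delta_i\Delta_j\,\zeta_j(1-\zeta_i).\label{eq:I2}
\end{align}
In particular, \eqref{eq:I2} lies in $\cN$ whenever $f$ is monotone along $\pi$. Part \emph{(i)} of the next lemma is the argument behind Edmonds' greedy theorem \cite{E70,L83}. Part \emph{(ii)} is the key step.

\begin{lem}\label{lem:interp}
Let $f:\B^D\to\R$.
\begin{enumerate}
\item[\emph{(i)}] Every affine $u$ with $u\ge f$ on $\B^D$ is the sum of a convex combination of the functions $I_\pi f$ and an affine member of $\cN$.
\item[\emph{(ii)}] If $f$ is monotone along $\pi$, there are quadratic polynomials $F,U$ with $I_\pi f-F\in\cN$, $I_\pi(e^{-f})-U\in\cN$ and $U\ge e^{-F}$ on all of $\R^D$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} Consider the polyhedron $\mathrm{conv}\{I_\pi f\}_\pi+\mathrm{cone}\{1,\zeta_j,1-\zeta_j\}_j$ in the space of affine functions. If $u$ lies outside it, some non-zero linear functional is strictly smaller at $u$ than anywhere on the polyhedron. This functional is non-negative at $1$, $\zeta_j$ and $1-\zeta_j$, so after scaling it is the evaluation at a point $\bar\zeta\in[0,1]^D$. Let $\pi$ sort the entries of $\bar\zeta$ in decreasing order. Then $\bar\zeta$ is a convex combination of the prefixes of $\pi$, on which $u\ge f=I_\pi f$. Thus $u(\bar\zeta)\ge I_\pi f(\bar\zeta)$, a contradiction.

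\emph{(ii)} For $t,\theta>0$ let $r_t(\theta)=\theta/(\theta+t)$. Elementary integration shows that
\begin{equation}\label{eq:int}
 \theta=\int_0^\infty r_t(\theta)^2\,\mathrm{d}t,\qquad
 -\log\theta=\int_0^\infty\Big[\frac{(1-r_t(\theta))^2}{t}-\frac{t}{(1+t)^2}\Big]\mathrm{d}t .
\end{equation}
The function $f_t:=r_t(e^{-f})$ is monotone along $\pi$. Define
\[
 U=\int_0^\infty(I_\pi f_t)^2\,\mathrm{d}t,\qquad
 F=\int_0^\infty\Big[\frac{(1-I_\pi f_t)^2}{t}-\frac{t}{(1+t)^2}\Big]\mathrm{d}t .
\]
These integrals converge coefficientwise, since $1-f_t=\mathcal{O}(t)$ as $t\to0$ and $f_t=\mathcal{O}(1/t)$ as $t\to\infty$. By \eqref{eq:int} and the linearity of $I_\pi$,
\begin{align*}
 I_\pi(e^{-f})-U&=\int_0^\infty\big[I_\pi(f_t^2)-(I_\pi f_t)^2\big]\mathrm{d}t,\\
 I_\pi f-F&=\int_0^\infty\big[I_\pi\big((1-f_t)^2\big)-\big(I_\pi(1-f_t)\big)^2\big]\frac{\mathrm{d}t}{t}.
\end{align*}
Both integrands lie in the closed cone $\cN$ by \eqref{eq:I2}, and so do the integrals.

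Now fix $\zeta\in\R^D$ and $\theta>0$. The quadratic $r\mapsto\theta(1-r)^2/t+r^2$ is minimized over $\R$ at $r=r_t(\theta)$. Replacing $I_\pi f_t(\zeta)$ with this minimizer and using \eqref{eq:int} yields $\theta F(\zeta)+U(\zeta)\ge-\theta\log\theta+\theta$. The choice $\theta=e^{-F(\zeta)}$ gives $U(\zeta)\ge e^{-F(\zeta)}$.
\end{proof}

\begin{lem}\label{lem:power}
Fix integers $P>Q\ge1$, and let $W(\zeta)=w^\top\zeta$ with rational $w>0$ and $D\le M$. The set of pairs $(h,\lambda)$ with $\lambda\ge0$, $h$ affine and $h\le\lambda W^{Q/P}$ on $\B^D$ has a semidefinite representation of size $\mathcal{O}(M^3\log M)$ that can be constructed in polynomial time.
\end{lem}

\begin{proof}
A non-empty set whose heaviest item is $j$ has its weight in $[w_j,Dw_j]$. Since $(1+1/P)^P\ge2$, we can therefore cover the positive values of $W^{1/P}$ on $\B^D$ with $\mathcal{O}(M\log M)$ intervals $J=[t^-,t^+]$ whose endpoints are consecutive integer powers of $1+1/P$. We impose $\lambda\ge0$, $h(0)\le0$ and, for each such $J$, the polynomial identity
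\begin{equation}\label{eq:cert}
 \lambda\big[QW(\zeta)+(P-Q)t^P\big]-Pt^{P-Q}h(\zeta)=\sum_{\nu=0}^{P-2}t^{P-2-\nu}\,\Sigma_\nu(t,\zeta)+\sum_{\phi}\mu_\phi(t)\,\phi(\zeta).
\end{equation}
Here each $\Sigma_\nu$ is a sum of squares of polynomials that are affine in $t$ and affine in $\zeta$. The index $\phi$ runs over the generators of $\cN$, and each $\mu_\phi$ is a polynomial of degree at most $P$ that is non-negative on $J$. Sums of squares are described by Gram matrices, here of order $2(D+1)$. Univariate polynomials of fixed degree that are non-negative on an interval have a semidefinite description of constant size \cite{N00}. The system thus has the stated size.

Assume that the system holds, and let $\zeta\in\B^D\setminus\{0\}$. Take $t=W(\zeta)^{1/P}$ and an interval $J$ that contains $t$. The right-hand side of \eqref{eq:cert} is non-negative, and the left-hand side equals $Pt^{P-Q}[\lambda W(\zeta)^{Q/P}-h(\zeta)]$. Hence $h\le\lambda W^{Q/P}$ on $\B^D$.

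Conversely, assume that $h\le\lambda W^{Q/P}$ on $\B^D$. By Lemma~\ref{lem:interp}\,\emph{(i)}, applied to $-h$, it suffices to establish \eqref{eq:cert} for $h=\lambda I_\pi(\tau^Q)$, where $\tau=W^{1/P}$ increases along $\pi$. The left-hand side of \eqref{eq:cert} is then $\lambda I_\pi\Gamma(t,\tau)$, where
\[
 \Gamma(t,\tau):=Q\tau^P+(P-Q)t^P-Pt^{P-Q}\tau^Q=(\tau-t)^2\sum_{\nu=0}^{P-2}\alpha_\nu\,t^{P-2-\nu}\tau^\nu
\]
with $\alpha_\nu=\min\{(P-Q)(\nu+1),\,Q(P-1-\nu)\}>0$. To verify the factorization, set $t=1$ and multiply $\Gamma$ by $(1-\tau)^{-2}=\sum_\nu(\nu+1)\tau^\nu$. Let $\bar\tau$ be the projection of $\tau$ onto $J$, and split
\[
 \Gamma(t,\tau)=\Gamma(t,\bar\tau)+\big[\Gamma(t,\max\{\tau,t^+\})-\Gamma(t,t^+)\big]+\big[\Gamma(t,\min\{\tau,t^-\})-\Gamma(t,t^-)\big].
\]
The function $\Gamma(t,\cdot)$ decreases on $[0,t]$ and increases on $[t,\infty)$. For all $t\in J$, the first bracket is therefore non-negative and non-decreasing along $\pi$, and the second is non-negative and non-increasing. By the two expressions in \eqref{eq:I1}, their interpolants have the form $\sum_\phi\mu_\phi(t)\phi(\zeta)$.

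The remaining term is $\Gamma(t,\bar\tau)=\sum_\nu\alpha_\nu t^{P-2-\nu}f_\nu^2$ with $f_\nu=(\bar\tau-t)\bar\tau^{\nu/2}$. The derivative of $f_\nu$ with respect to $\bar\tau$ has the sign of $(2+\nu)\bar\tau-\nu t$, which is positive for $t,\bar\tau\in J$ because $t/\bar\tau\le1+1/P$. The increments of $f_\nu$ along $\pi$ are thus affine in $t$ and non-negative on $J$. By \eqref{eq:I2}, $I_\pi(f_\nu^2)$ equals the admissible square $(I_\pi f_\nu)^2$ plus generators of $\cN$ whose coefficients are quadratic in $t$ and non-negative on $J$. This gives \eqref{eq:cert}.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm:compact}:}
Assume first that \eqref{eq:a}--\eqref{eq:d} hold. On $\B^D$ we have
\[
 e^{-u}+e^{\ell-u}\le e^{-F}+e^{-G}\le U+V\le1,
\]
that is, $L(\ell)\le u$. Together with \eqref{eq:d}, this gives
\begin{equation}\label{eq:cube}
 L(\ell)\le\sigma+\lambda\big[W_\num+W_\cat^{1/p}\big]\qquad\text{on }\B^D.
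\end{equation}
Given a scenario $\omega$, set $\zeta_{jr}=1$ if $t_{jr}$ is at most the cost of its $j$th move, and $\zeta_{jr}=0$ otherwise. Then $W_\num(\zeta)=c_\num(\omega)$ and $W_\cat(\zeta)=c_\cat(\omega)$, while $b^\top\zeta\ge g(\omega)$ by \eqref{eq:a}. Thus \eqref{eq:group} holds.

Assume now that \eqref{eq:group} holds. We construct $b$, then $h$, and then the four polynomials.

\emph{Choice of $b$.} Let $b_{jr}=\hat g_j(t_{jr})-\hat g_j(t_{j,r-1})\ge0$, with $\hat g_j$ as in Algorithm~\ref{alg:sep}. Since $\hat g_j(0)=0$, condition \eqref{eq:a} holds. Fix $\zeta\in\B^D$. The sum $\sum_rb_{jr}\zeta_{jr}$ is the integral of the non-increasing function $\hat g_j'$ over a set of measure $\sum_rw_{jr}\zeta_{jr}$, so it is at most $\hat g_j(\sum_rw_{jr}\zeta_{jr})$. Moreover, $\hat g_j(t)$ is the largest expected gain of a random move whose expected cost is at most $t$. There is thus a random scenario with $\E[g]\ge b^\top\zeta$, $\E[c_\num]\le W_\num(\zeta)$ and $\E[c_\cat]\le W_\cat(\zeta)$. Taking expectations in \eqref{eq:group} and applying Jensen's inequality on both sides proves \eqref{eq:cube}.

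\emph{Choice of $h$.} For $p=1$ take $h=\lambda W_\cat$. For $p>1$ we use the discrete sandwich theorem \cite{F82,L83}: if a supermodular function on $\B^D$ lies below a submodular one, then some affine function lies between them. A convex function of a sum with non-negative weights is supermodular, and a concave one is submodular. By \eqref{eq:cube}, some affine function thus lies between $L(\ell)-\sigma-\lambda W_\num$ and $\lambda W_\cat^{1/p}$. Maximizing it over the binary values of the numerical items gives an affine function $h$ of the categorical items that satisfies the same two bounds. In either case, \eqref{eq:d} holds and $L(\ell)\le u$ on $\B^D$.

\emph{Choice of $F,G,U,V$.} For fixed $\ell$, the affine functions $u$ for which \eqref{eq:b}--\eqref{eq:c} are solvable form a convex set that is closed under adding affine members of $\cN$. By Lemma~\ref{lem:interp}\,\emph{(i)}, it suffices to treat $u=I_\pi L(\ell)$. Since $b\ge0$, both $L(\ell)$ and $L(-\ell)=L(\ell)-\ell$ are monotone along $\pi$, and their interpolants are $u$ and $u-\ell$. Apply Lemma~\ref{lem:interp}\,\emph{(ii)} to these two functions to obtain $(F,U)$ and $(G,V)$. This gives \eqref{eq:c} and the first two conditions in \eqref{eq:b}. The third follows from $e^{-L(\ell)}+e^{-L(-\ell)}=1$, which implies
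\[
 1-U-V=\big[I_\pi(e^{-L(\ell)})-U\big]+\big[I_\pi(e^{-L(-\ell)})-V\big]\in\cN .
\]

Finally, $a$, $\sigma$ and all gains are linear in $(\beta,\lambda,s)$, and $\cN$ has $\mathcal{O}(M^2)$ generators. The statements about size thus follow from Lemmas~\ref{lem:finite} and~\ref{lem:power}. \qed

\section*{Appendix C: Proof of Theorem~\ref{thm:lower}}

We rescale the slacks of the constraints \eqref{eq:group} in the regime where the log-loss is almost linear. In the limit, each slack contains a linear term. We show that semidefinite constraints contribute nothing to this term, and that one exponential cone can supply a large share of it for at most one of the $2^m$ scenarios.

The limits exist because the real field with exponentiation is o-minimal \cite{W96}. Below, \emph{definable} means definable in this structure with real parameters. We use three standard consequences \cite[Chapters~1, 3 and~6]{vdD98}. A definable subset of $\R$ is a finite union of points and intervals. A definable function of one variable is piecewise continuous and monotone, with finitely many pieces, so it converges at $+\infty$ if it is bounded. A definable family of non-empty sets has a definable selection.

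\medskip\noindent
\emph{Step 1: The instance.} Let $\rho=4^m+1$, let changing the binary feature $j$ cost $\rho^j$, and write $c(T)=\sum_{j\in T}\rho^j$. Take $\X=\R$, $\gamma_1=\kappa=1$, $\epsilon=1+c([m])$ and the single sample $(0,\mathbf{0},-1)$. No scenario costs more than $\epsilon$, even with a change of label, so $\lambda=|\beta_\num|$ is optimal in Lemma~\ref{lem:finite}. Identify $(\beta_0,\beta_\cat)$ with the affine function $\ell(T)=\beta_0+\sum_{j\in T}\beta_{\cat,j}$. The conditions $\beta_\num=\lambda\ge0$ and $\cR(\beta)\le\lambda\epsilon+s$ then describe the set
\[
 \cS=\big\{(\ell,\lambda,s):\ \lambda\ge0,\ \ L(\ell(T))\le s+\lambda c(T),\ \ L(-\ell(T))\le s+\lambda+\lambda c(T)\ \ \forall T\subseteq[m]\big\}.
\]
Replacing the binary features with numerical features supported on $[0,\rho^j]$ leads to the same set, after the $j$th slope is scaled by $\rho^j$. It therefore suffices to derive a contradiction from a representation of $\cS$ with $R<2^m$ exponential cones.

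\medskip\noindent
\emph{Step 2: Points and inequalities.} Let $f(t)=L^{-1}(t)=\log(e^t-1)$, which is concave and increasing, and let $\psi(t)=t-f(t)=-\log(1-e^{-t})$. For each $S\subseteq[m]$, fix an ordering $\pi(S)$ that starts with the elements of $S$ in decreasing order. For $\lambda\ge0$ and $s\ge1$, the \emph{row} $(S,\lambda,s)$ is the point $(\ell,\lambda,s)$ with $\ell=I_{\pi(S)}f(s+\lambda c)$.

This point lies in $\cS$. Indeed, by concavity each increment $\Delta_j$ in \eqref{eq:I1} with $j\in T$ can only grow if the two prefixes that define it are intersected with $T$. The resulting sum telescopes, and so $\ell(T)\le f(s+\lambda c(T))$. Moreover, $\ell(T)\ge f(s)\ge0$, which gives $L(-\ell(T))\le\log2\le s$.

For $T\subseteq[m]$ and $\tau\ge1$, the \emph{column} $(T,\tau)$ is the tangent inequality $\ell(T)\le f(\tau)+f'(\tau)[s+\lambda c(T)-\tau]$. It is valid on $\cS$ and tight at the rows with $\lambda=0$ and $s=\tau$. Its slack, multiplied by $e^\tau-1$, is
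\begin{equation}\label{eq:slack}
 (e^\tau-1)\big[s+\lambda c(T)-\ell(T)-\psi(\tau)\big]+s+\lambda c(T)-\tau .
\end{equation}
At the row $(S,\lambda,s)$ we have $s+\lambda c-\ell=I_{\pi(S)}\psi(s+\lambda c)$. Replace $(s,\tau)$ with $(s+t,\tau+t)$ and let $t\to\infty$. For all real $s$ and $\tau$, the slack \eqref{eq:slack} converges to
\begin{equation}\label{eq:limit}
 \Lambda(S,\lambda,T;x)=e^{x}\cdot\big(I_{\pi(S)}e^{-\lambda c}\big)(T)-1+\lambda c(T)-x,\qquad x:=\tau-s .
\end{equation}
The interpolant in \eqref{eq:limit} has non-positive slopes. Hence, if $Z\subseteq T$ is a prefix of $\pi(S)$, then
\begin{equation}\label{eq:prefix}
 0\le\Lambda\big(S,\lambda,T;\lambda c(Z)\big)\le\lambda\,[c(T)-c(Z)].
\end{equation}

\medskip\noindent
\emph{Step 3: Factorization.} This step follows \cite{Y91,GPT13}. Let $\mathcal{F}$ be the smallest face of $\mathbb{S}_+^D\times(\cK_{\exp})^R$ that contains all feasible values of $\mathcal{A}$. It is a product $\mathcal{F}_0\times\dots\times\mathcal{F}_R$ of faces, and the range of $\mathcal{A}$ meets its relative interior. Strong conic duality therefore holds within the span of $\mathcal{F}$. As \eqref{eq:slack} has minimum zero over $\cS$, each column has a multiplier $B=(B_0,\dots,B_R)$ in the dual cone of $\mathcal{F}$, taken in that span, such that \eqref{eq:slack} equals $\langle\mathcal{A}(v,v'),B\rangle$ for all feasible $(v,v')$. The face $\mathcal{F}_0$ is self-dual in its span, so $B_0\succeq0$. For each row $v$, choose a feasible value $A=(A_0,\dots,A_R)=\mathcal{A}(v,v')$. Both choices can be made definably.

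Now $\langle A_0,B_0\rangle$ is the sum of the squared entries of $A_0^{1/2}B_0^{1/2}$. Viewed as a matrix indexed by rows and columns, the slack \eqref{eq:slack} is therefore a finite sum of entrywise squares of finite-rank matrices, plus the $R$ non-negative matrices $\langle A_r,B_r\rangle$, each of rank at most $3$.

Apply the shift from Step~2. The slack stays bounded as $t\to\infty$, so every entry of each of these matrices is an eventually bounded definable function of $t$, and it converges. The limits are definable and depend on $(s,\tau)$ only through $x=\tau-s$. They obey the same rank bounds, since vanishing minors remain zero. We obtain
\begin{equation}\label{eq:fact}
 \Lambda=\sum_{\nu}K_\nu^2+\sum_{r=1}^RH_r,\qquad H_r\ge0,
\end{equation}
where the $K_\nu$ and $H_r$ are functions of $(S,\lambda,T;x)$. As matrices with rows $(S,\lambda,s)$ and columns $(T,\tau)$, where $s$ and $\tau$ now range over $\R$, each $K_\nu$ has finite rank and each $H_r$ has rank at most $3$.

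\medskip\noindent
\emph{Step 4: The form of the terms.} The rows of any one of these matrices span a finite-dimensional space $\mathcal{V}$ of definable functions of $(T,\tau)$. This space is invariant under translations of $\tau$. The translations act on $\mathcal{V}$ as a one-parameter group that is definable, hence continuous somewhere, hence continuous. The group is therefore a matrix exponential, and its generator is $\partial/\partial\tau$. A non-real eigenvalue of the generator would give a member of $\mathcal{V}$ that has, for some $T$, infinitely many isolated zeros, which definability forbids. For each $T$, every member of $\mathcal{V}$ is thus a finite sum of polynomials in $\tau$ multiplied by exponentials $e^{\mu\tau}$ with real $\mu$.

As $x\to-\infty$, we have $\Lambda=-x+\mathcal{O}(1)$. By \eqref{eq:fact}, $K_\nu=\mathcal{O}(|x|^{1/2})$ and $H_r=\mathcal{O}(|x|)$. Hence no exponent $\mu$ is negative, and the polynomial that belongs to $\mu=0$ is constant for $K_\nu$ and affine for $H_r$. In particular, $K_\nu$ stays bounded and $H_r=-w_r(S,\lambda,T)\,x+\mathcal{O}(1)$ for some coefficients $w_r$. Comparing the two sides of \eqref{eq:fact} gives
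\begin{equation}\label{eq:shares}
 w_r(S,\lambda,T)\ge0,\qquad\sum_{r=1}^Rw_r(S,\lambda,T)=1 .
\end{equation}

Suppose that $w_r$ is not identically zero. Then the generator on the row space of $H_r$ has a Jordan block of size two at $\mu=0$. It also has a positive eigenvalue $\mu$, because a non-constant affine function cannot be non-negative on $\R$. This accounts for all three dimensions. The row space thus has a basis of the form $a(T)-b(T)\tau$, $b(T)$, $g(T)e^{\mu\tau}$, and
\begin{equation}\label{eq:form}
 H_r(S,\lambda,T;x)=\alpha\,[a(T)-b(T)x]+\alpha'\,b(T)+\alpha''g(T)\,e^{\mu x}.
\end{equation}
Here $\alpha,\alpha',\alpha''$ depend only on $(S,\lambda)$, whereas $a,b,g$ and $\mu$ do not depend on $(S,\lambda)$. In particular, $w_r(S,\lambda,T)=\alpha(S,\lambda)\,b(T)$. Letting $x\to+\infty$ shows that $\alpha''g(T)\ge0$.

\medskip\noindent
\emph{Step 5: Counting.} By \eqref{eq:shares}, for each $\lambda\in\mathbb{N}$ and each $S$ there is an $r$ with $w_r(S,\lambda,S)\ge1/R$. Since $R<2^m$, two distinct sets $S,T$ share the same $r$. Some triple $(S,T,r)$ occurs for infinitely many $\lambda$. We fix it and let $\lambda\to\infty$ along these values.

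Let $j$ be the largest element of the symmetric difference of $S$ and $T$, and name the sets so that $j\in S$. Then $Z=\{i\in S:i>j\}$ is a prefix of $\pi(S)$ that is contained in $T$, and
\begin{equation}\label{eq:gap}
 c(S)-c(Z)\ge\rho^j,\qquad c(T)-c(Z)\le\sum_{i<j}\rho^i\le4^{-m}\rho^j .
\end{equation}
The product form of $w_r$ gives
\[
 w_r(S,\lambda,T)\,w_r(T,\lambda,S)=w_r(S,\lambda,S)\,w_r(T,\lambda,T)\ge R^{-2}.
\]
Since $w_r\le1$, it follows that $w_r(S,\lambda,T)\ge R^{-2}$. Also, $\alpha(S,\lambda)$, $b(S)$ and $b(T)$ are non-zero.

The set $S$ is itself a prefix of $\pi(S)$, so \eqref{eq:prefix} shows that $\Lambda(S,\lambda,S;\cdot)$ vanishes at $x=\lambda c(S)$. The non-negative function $H_r(S,\lambda,S;\cdot)$ thus vanishes there together with its derivative. Inserting both conditions into \eqref{eq:form} yields
\[
 \frac{\alpha'(S,\lambda)}{\alpha(S,\lambda)}=\lambda c(S)-\frac1\mu-\frac{a(S)}{b(S)}.
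\]
We now evaluate \eqref{eq:form} at the set $T$ and at $x=\lambda c(Z)$, and we drop the non-negative last term:
\[
 H_r\big(S,\lambda,T;\lambda c(Z)\big)\ \ge\ w_r(S,\lambda,T)\Big(\lambda[c(S)-c(Z)]-\frac1\mu-\frac{a(S)}{b(S)}+\frac{a(T)}{b(T)}\Big).
\]
The last three terms in the bracket do not depend on $\lambda$. By \eqref{eq:gap}, the right-hand side is therefore at least $R^{-2}\lambda\rho^j-\mathcal{O}(1)$ for large $\lambda$. By \eqref{eq:fact}, \eqref{eq:prefix} and \eqref{eq:gap}, the left-hand side is at most $4^{-m}\lambda\rho^j$. Letting $\lambda\to\infty$ gives $R\ge2^m$, a contradiction. \qed

\end{document}
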